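\documentclass{article}
\usepackage[utf8]{inputenc}
\usepackage[inner=3cm,outer=3cm,bottom=2cm]{geometry}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[hidelinks]{hyperref}

\title{The Log-Rank Conjecture Holds for Matrices\\ with Flat Fourth Moments}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{fact}[theorem]{Fact}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\pmone}{\{-1,1\}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\Var}{\operatorname{Var}}
\newcommand{\dotp}[2]{\langle #1,#2\rangle}

\begin{document}
\maketitle

\begin{abstract}
We prove the log-rank conjecture under a spectral condition on fourth moments. Take a sign matrix of rank $r$, choose a distribution on its rows, and put the rows in isotropic position. If every quadratic form of unit Frobenius norm has variance at most $K$, then the matrix has at most $2^{O(K\log^2 r)}$ distinct columns. Its deterministic communication complexity is therefore $O(K\log^2 r)$. The linear dependence on $K$ in the column count is optimal, and a polylogarithmic number of exceptional quadratic forms can be tolerated. As a consequence, every Boolean function of Fourier sparsity $s$ and Fourier dimension $d$ has a direction along which its spectrum folds $\Omega(d/\log^2 s)$ times. The approximate analogue is false: the hard functions of Chattopadhyay, Garg and Sherif have sparse approximators with $K=2$. The log-rank conjecture for general matrices is not settled here.
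\end{abstract}

\section{Introduction}

The Log-Rank Conjecture (LRC) of Lov\'asz and Saks~\cite{LS88} predicts that a sign matrix $M$ of real rank $r$ has deterministic communication complexity $D(M)\le(\log r)^{O(1)}$. Lovett~\cite{Lov16} proved $D(M)=O(\sqrt r\log r)$, and Sudakov and Tomon~\cite{ST23} removed the logarithm. In the other direction, $D(M)$ can be $\Omega(\log^2 r)$~\cite{GPW18,Pab26}. Polylogarithmic upper bounds have mostly come from algebraic structure in the inputs. Examples are AND functions, up to a factor logarithmic in the input length~\cite{KLMY21}, and XOR functions of constant $\F_2$-degree~\cite{TWXZ13,Zha26}.

The randomized version, the Log-Approximate-Rank Conjecture (LARC), was refuted by Chattopadhyay, Mande and Sherif~\cite{CMS20}. Chattopadhyay, Garg and Sherif~\cite{CGS20} then gave a large family of counterexamples for parity decision trees. Their functions are unions of random subspaces of $\F_2^n$. They have approximate Fourier sparsity $O(n^3)$ and need $\Omega(n)$ randomized parity queries.

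The sparse approximators behind these results are obtained by sampling characters at random, so their spectra have essentially no additive structure. It is natural to ask whether an equally unstructured object could be \emph{exactly} Boolean, and so refute the LRC itself. We show that it cannot. The obstruction has nothing to do with the group $\F_2^n$ and applies to arbitrary matrices.

\begin{theorem}[Informal]
The log-rank conjecture holds for every sign matrix whose rows, under some distribution, have polylogarithmically many quadratic forms of large variance. A single message suffices.
\end{theorem}

This is a partial result. Easy matrices can violate the hypothesis, and we obtain no new bound for those that do. Nor do we prove the communication lower bounds conjectured in~\cite{CGS20}. What the theorem provides is a necessary condition that any counterexample to the LRC must meet under every choice of row distribution.

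\subsection{Main Ideas}

Let $M\in\pmone^{X\times Y}$ have rank $r$. Call a distribution $\mu$ on $X$ \emph{spanning} if the rows in its support have rank $r$. For such a $\mu$ we can write
\[
M(x,y)=\dotp{u(x)}{v_y},\qquad u(x),v_y\in\R^r,\qquad \E_\mu\big[uu^{\mathsf T}\big]=I .
\]
The map $H\mapsto\Var_\mu(u^{\mathsf T}Hu)$ is a quadratic form on $r\times r$ matrices. Let $\kappa_1\ge\kappa_2\ge\cdots$ be its eigenvalues with respect to the Frobenius norm, padded with zeros. If $u$ has the same fourth moments as a vector of independent signs, then $\kappa_1\le2$.

\begin{theorem}[Main Result]\label{thm:main}
Let $M$ be a sign matrix of rank $r\ge2$ with $N$ distinct columns. Let $\mu$ be a spanning distribution, and let $K\ge\max\{2,\kappa_1\}$.
\begin{enumerate}
\item We have $\log N=O\big(K\log^2(2+r/K)\big)$.
\item For every integer $\tau\ge0$ and every $k\ge\max\{2,\kappa_{\tau+1}\}$,
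\[
\log N=O\big(k(\tau+\log r)\log^2 r+(\tau+1)\log K\big).
\]
\end{enumerate}
The implied constants are absolute, and both bounds also hold for $D(M)$.
\end{theorem}

Nothing is assumed about the rows outside the support of $\mu$. For every $2\le K\le r$, the first bound on $\log N$ is tight up to its logarithmic factor (Proposition~\ref{prop:tight}).

Every column $v$ solves the quadratic system $\dotp{u(x)}{v}^2=1$. Multiplication by a sign function is an isometry, so the derivative of this system at every solution is perfectly conditioned. The parameter $K$ controls its second derivative. Together these facts show that distinct solutions are far apart. Separation alone still allows exponentially many solutions, so we need more.

We count the solutions through the entropy of $p$ copies of a random one. The span of the tensors $v^{\otimes p}$ inherits the quadratic equations. We show that a tensor in this span cannot have much weight on ``one deviation from $v$'' without having exponentially more weight on many deviations. It follows that after about $K\log r$ copies, a further copy adds almost no entropy. Each earlier copy adds at most $\log r$, and the total entropy is the logarithm of the number of solutions.

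The closest earlier work concerns $3$-query locally correctable codes. Kothari and Manohar~\cite{KM24a,KM24b} proved exponential lower bounds for such codes by spectral methods on high tensor powers, and our argument is inspired by theirs. Alrabiah and Guruswami~\cite{AG24} bounded the dimension of a binary linear code of this kind and length $s$ by $O(\log^2 s\log\log s)$. When a Boolean function has small folding numbers (Section~\ref{subsec:folding}), the identity $f^2=1$ makes its Fourier support into such a code. So for XOR functions, a bound like the first one, with an extra $\log\log$ factor and polynomial dependence on $K$, can also be derived from~\cite{AG24}. Our contributions are the extension to arbitrary matrices, the optimal dependence on $K$, and the tolerance of exceptional forms. Rank-one solutions of quadratic systems were earlier connected to the LRC by Barak, Kothari and Steurer~\cite{BKS17}.

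\subsection{Organization and plan of the paper}

Section~\ref{sec:prelims} sets up notation and recalls two facts about entropy. Section~\ref{sec:count} proves Theorem~\ref{thm:main}. Section~\ref{sec:apps} gives consequences for Boolean functions and for unbiased vectors, and shows that the approximate analogue fails. Section~\ref{sec:conclusion} lists open problems. Two routine calculations are in the appendix.

\section{Preliminaries}\label{sec:prelims}

\subsection{Notation}

All spaces are real and finite dimensional. We write $\log$ for the binary logarithm and $\ln$ for the natural one. Vectors and tensors carry the Euclidean norm. For a linear map $A$, we write $\|A\|$ for the operator norm and $\|A\|_F$ for the Frobenius norm. We will use $\|A\|_F^2\le\operatorname{rank}(A)\,\|A\|^2$.

\subsection{The quadratic spectrum}

Let $\mu$ be a distribution on a finite set $X$. Let $u\colon X\to\R^r$ be \emph{isotropic}, meaning $\E_\mu[uu^{\mathsf T}]=I$.

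\begin{definition}[Quadratic Spectrum]
Define the linear map $L\colon\R^r\otimes\R^r\to L^2(\mu)$ by
\[
L(a\otimes b)=\dotp{u}{a}\dotp{u}{b}-\dotp{a}{b}.
\]
The quadratic spectrum $\kappa_1\ge\kappa_2\ge\cdots$ of $u$ is the list of squared singular values of $L$, padded with zeros.
\end{definition}

Viewing a tensor as a matrix $H$, we have $\|LH\|^2=\Var_\mu(u^{\mathsf T}Hu)$. So this agrees with the definition in the introduction.

\begin{definition}[Sign Vector]
A vector $v\in\R^r$ is a sign vector for $u$ if $\dotp{u(x)}{v}\in\pmone$ for all $x$ in the support of $\mu$.
\end{definition}

By isotropy, there are finitely many sign vectors. Each has norm $1$ and satisfies $L(v\otimes v)=0$.

\subsection{Sign matrices and communication}

Let $M$ be a sign matrix of rank $r$, and let $\mu$ be spanning. Then $\dotp{f}{g}=\E_\mu[fg]$ is an inner product on the column space of $M$. Choose an orthonormal basis, and let $u(x)$ list the values of the basis functions at $x$. The map $u$ is isotropic, and its quadratic spectrum does not depend on the basis chosen.

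The coordinate vector of each column is a sign vector, and distinct columns give distinct sign vectors. Bob can send the name of his column, so $D(M)\le\lceil\log N\rceil+1$. It therefore suffices to count sign vectors.

\subsection{Entropy}

A \emph{state} is a positive semidefinite matrix $\rho$ of trace $1$. Its entropy is $S(\rho)=-\tr(\rho\ln\rho)$.

\begin{fact}\label{fact:renyi}
A state on a space of dimension $d$ satisfies $-\ln\tr(\rho^2)\le S(\rho)\le\ln d$.
\end{fact}

The next fact is the monotonicity of relative entropy~\cite{Lin75}, applied to the measurement $\{\Pi,I-\Pi\}$.

\begin{fact}\label{fact:mono}
Let $\rho$ be a state, and let $\Pi$ be the orthogonal projector onto its range. Let $\sigma$ be a positive semidefinite matrix whose range contains that of $\rho$. Then
\[
\tr\big(\rho(\ln\rho-\ln\sigma)\big)\ge-\ln\tr(\Pi\sigma).
\]
\end{fact}

\section{The Number of Sign Vectors}\label{sec:count}

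Fix an isotropic $u$ with $r\ge2$, and let $K\ge\max\{2,\kappa_1\}$. Let $B$ contain one vector from each pair $\{v,-v\}$ of sign vectors, and put $n=|B|$. We assume $n\ge1$. We prove that $\ln n$ obeys both bounds of Theorem~\ref{thm:main}. This implies the theorem, since $N\le2n$.

For $p\ge0$, define
\[
\rho_p=\frac1n\sum_{v\in B}(vv^{\mathsf T})^{\otimes p},
\qquad
R_p=\operatorname{span}\{v^{\otimes p}:v\in B\}.
\]
Let $\Pi_p$ be the orthogonal projector onto $R_p$, which is the range of $\rho_p$. We first check that many copies reveal the size of $B$.

\begin{lemma}[Separation]\label{lem:sep}
For every $p\ge1$, we have $S(\rho_p)\ge-\ln\big(1/n+e^{-4p/(K+1)}\big)$.
\end{lemma}

\begin{proof}
Take distinct $v,v'\in B$, and change the sign of $v'$ if needed so that $\dotp{v}{v'}\ge0$. Put $z=v-v'\ne0$. The function $\dotp{u}{z}$ takes values in $\{0,\pm2\}$ on the support of $\mu$. Hence
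\[
4\|z\|^2=\E\dotp{u}{z}^4=\|L(z\otimes z)\|^2+\|z\|^4\le(K+1)\|z\|^4 .
\]
So $\dotp{v}{v'}=1-\|z\|^2/2\le1-2/(K+1)$. Therefore
\[
\tr(\rho_p^2)=\frac1{n^2}\sum_{v,v'\in B}\dotp{v}{v'}^{2p}\le\frac1n+e^{-4p/(K+1)},
\]
and Fact~\ref{fact:renyi} finishes the proof.
\end{proof}

Next we bound the entropy added by one copy. For $v\in B$ and $p\ge1$, set
\[
t_p(v)=\sum_{w}\big\|\Pi_p\big(w\otimes v^{\otimes(p-1)}\big)\big\|^2 ,
\]
where $w$ runs over an orthonormal basis of $v^\perp$.

\begin{lemma}[Entropy of One More Copy]\label{lem:inc}
For every $p\ge1$,
\[
S(\rho_p)-S(\rho_{p-1})\le\ln\Big(1+\max_{v\in B}t_p(v)\Big).
\]
\end{lemma}

\begin{proof}
Let $\sigma=I\otimes\rho_{p-1}$. Its range is $\R^r\otimes R_{p-1}$, which contains $R_p$. Tracing out the first factor of $\rho_p$ gives $\rho_{p-1}$, so
\[
\tr\big(\rho_p(\ln\rho_p-\ln\sigma)\big)=S(\rho_{p-1})-S(\rho_p).
\]
For each $v\in B$, write $I=vv^{\mathsf T}+\sum_w ww^{\mathsf T}$. This gives
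\[
\tr(\Pi_p\sigma)=\frac1n\sum_{v\in B}\big(1+t_p(v)\big).
\]
Now apply Fact~\ref{fact:mono}.
\end{proof}

\subsection{Expanding around one sign vector}

Fix $v\in B$ and let $U=v^\perp$. Let $\psi\in(\R^r)^{\otimes p}$ be a symmetric tensor. For $0\le j\le p$, define $\psi_j\in U^{\otimes j}$ by contracting the last $p-j$ factors of $\psi$ with $v$ and projecting the first $j$ factors onto $U$. The tensor $\psi_j$ is symmetric and depends linearly on $\psi$. For example,
\begin{equation}\label{eq:power}
\psi=(cv+z)^{\otimes p}\ \text{ with } z\in U
\qquad\Longrightarrow\qquad
\psi_j=c^{p-j}z^{\otimes j}.
\end{equation}
Splitting every factor as $\R v\oplus U$ and using symmetry, we get
\begin{equation}\label{eq:norm}
\|\psi\|^2=\sum_{j=0}^p\binom pj\|\psi_j\|^2 .
\end{equation}
For $w\in U$ we have $\dotp{\psi}{w\otimes v^{\otimes(p-1)}}=\dotp{\psi_1}{w}$. Consequently,
\begin{equation}\label{eq:frob}
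t_p(v)\ \text{ is the squared Frobenius norm of the map } R_p\to U,\quad \psi\mapsto\psi_1 .
\end{equation}

The next lemma is where the derivative of the quadratic system is used.

\begin{lemma}[Local Equation]\label{lem:local}
Suppose $\kappa_{\tau+1}\le k$. Then there are an orthogonal decomposition $U=T\oplus U_0$ with $\dim T\le\tau$, and a linear map $Q\colon U\otimes U\to U_0$ with $\|Q\|^2\le k/4$, such that the following holds. For every sign vector $cv+z$ with $z\in U$,
\[
c\,P_0z=Q(z\otimes z),
\]
where $P_0$ is the orthogonal projector onto $U_0$.
\end{lemma}

\begin{proof}
Define $J\colon U\to L^2(\mu)$ by
\[
Jw=L(v\otimes w)=L(w\otimes v)=\dotp{u}{v}\dotp{u}{w}.
\]
Since $\dotp{u}{v}^2=1$ on the support of $\mu$, the map $J$ is an isometry. Both $v$ and $cv+z$ are sign vectors, so
\begin{equation}\label{eq:expand}
0=L\big((cv+z)^{\otimes2}\big)=2c\,Jz+L(z\otimes z).
\end{equation}

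Let $E$ be the orthogonal projector onto the span of the top $\tau$ left singular vectors of $L$, or onto the range of $L$ if its rank is less than $\tau$. Then $\|(I-E)L\|^2\le k$. Put $U_0=\{w\in U:EJw=0\}$, and let $T$ be its orthogonal complement in $U$. Then $\dim T\le\tau$.

Take the inner product of \eqref{eq:expand} with $Jw$ for $w\in U_0$. Since $Jw=(I-E)Jw$, we obtain
\[
2c\dotp{z}{w}=-\big\langle(I-E)L(z\otimes z),\,Jw\big\rangle .
\]
So we can take $Q=-\tfrac12P_0J^{\mathsf T}(I-E)L$, restricted to $U\otimes U$.
\end{proof}

\subsection{The flat case}

We apply Lemma~\ref{lem:local} with $\tau=0$ and $k=K$.

\begin{lemma}\label{lem:flat}
For every $v\in B$ and $p\ge1$,
\[
t_p(v)\le\frac{4r}{K\big((1+4/K)^p-1\big)} .
\]
\end{lemma}

\begin{proof}
Here $U_0=U$, so $cz=Q(z\otimes z)$ for every sign vector $cv+z$. By \eqref{eq:power}, the identities
\[
\psi_j=\big(Q\otimes I^{\otimes(j-1)}\big)\psi_{j+1}\qquad(1\le j<p)
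\]
hold whenever $\psi$ is the $p$-th tensor power of a sign vector. They are linear in $\psi$, so they hold on all of $R_p$.

It follows that $\|\psi_j\|^2\ge(4/K)^{j-1}\|\psi_1\|^2$ for $1\le j\le p$. By \eqref{eq:norm},
\[
\|\psi\|^2\ge\|\psi_1\|^2\sum_{j=1}^p\binom pj\Big(\frac4K\Big)^{j-1}
=\|\psi_1\|^2\cdot\frac K4\big((1+4/K)^p-1\big).
\]
This bounds the operator norm of the map in \eqref{eq:frob}. The rank of that map is less than $r$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}, part 1]
We have $S(\rho_0)=0$. By Lemma~\ref{lem:sep}, $\liminf_{p}S(\rho_p)\ge\ln n$. Summing Lemma~\ref{lem:inc} over $p$ and using Lemma~\ref{lem:flat}, we get
\[
\ln n\le\sum_{p\ge1}\ln\left(1+\frac{4r}{K\big((1+4/K)^p-1\big)}\right).
\]
By Lemma~\ref{lem:sum}, the right side is $O\big(K\log^2(2+r/K)\big)$.
\end{proof}

\subsection{Allowing exceptional quadratic forms}

When $\tau>0$, the local equation says nothing about deviations in $T$. We show that each additional copy then costs about $\tau/p$, as it would on a manifold of dimension $\tau$. Set
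\[
h=\lceil\log r\rceil+1,\qquad p_0=\lceil kh(\tau+h)\rceil .
\]

\begin{lemma}\label{lem:exc}
Suppose $k\ge\max\{2,\kappa_{\tau+1}\}$. For every $v\in B$ and $p\ge p_0$, we have $t_p(v)\le(8\tau+2)/p$.
\end{lemma}

\begin{proof}
Take $T$, $U_0$ and $Q$ from Lemma~\ref{lem:local}, and let $P_T=I-P_0$ on $U$. Splitting according to the first factor that lies in $U_0$, we have
\[
I^{\otimes j}=P_T^{\otimes j}+\sum_{i=1}^jP_T^{\otimes(i-1)}\otimes P_0\otimes I^{\otimes(j-i)} .
\]
Define $Q_j\colon U^{\otimes(j+1)}\to U^{\otimes j}$ by
\[
Q_j=\sum_{i=1}^jP_T^{\otimes(i-1)}\otimes Q\otimes I^{\otimes(j-i)} .
\]
The $j$ summands have mutually orthogonal ranges, so $\|Q_j\|^2\le jk/4$.

By \eqref{eq:power} and the local equation,
\[
\psi_j=P_T^{\otimes j}\psi_j+Q_j\psi_{j+1}\qquad(1\le j<p)
\]
whenever $\psi$ is the $p$-th tensor power of a sign vector. By linearity this holds for all $\psi\in R_p$. Since $h\le p$, we can iterate it to obtain
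\begin{equation}\label{eq:iterate}
\psi_1=\sum_{j=1}^{h-1}Q_1\cdots Q_{j-1}P_T^{\otimes j}\psi_j\;+\;Q_1\cdots Q_{h-1}\psi_h .
\end{equation}

We regard each term of \eqref{eq:iterate} as a linear map on $R_p$ and bound its Frobenius norm. By \eqref{eq:norm}, the map $\psi\mapsto\psi_j$ has squared operator norm at most $\binom pj^{-1}\le(j/p)^j$. Also,
\[
\|Q_1\cdots Q_{j-1}\|^2\le(j-1)!\,(k/4)^{j-1}.
\]

The $j$-th term of the sum factors through the symmetric tensors in $T^{\otimes j}$. Its rank is therefore at most $\binom{\tau+j-1}{j}$, and
\[
\binom{\tau+j-1}{j}(j-1)!\le\frac{\tau(\tau+h)^{j-1}}{j}.
\]
So its squared Frobenius norm is at most
\[
\frac\tau p\left(\frac{kj(\tau+h)}{4p}\right)^{j-1}\le\frac\tau p\,4^{1-j}.
\]

The last term of \eqref{eq:iterate} has rank at most $r$. Its squared Frobenius norm is at most
\[
r\,(h-1)!\Big(\frac k4\Big)^{h-1}\Big(\frac hp\Big)^h
\le\frac{rh}p\left(\frac{kh^2}{4p}\right)^{h-1}
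\le\frac{rh}{4^{h-1}p}\le\frac1p ,
\]
because $r$ and $h$ are both at most $2^{h-1}$.

By \eqref{eq:frob} and the triangle inequality, $t_p(v)\le(2\sqrt\tau+1)^2/p\le(8\tau+2)/p$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}, part 2]
We may assume $k\le K$. We may also assume $\tau\le r^2$, since $\kappa_{r^2+1}=0$. Let $P=p_0+\lceil K\ln n\rceil$. Lemma~\ref{lem:sep} gives $S(\rho_P)\ge\ln(n/2)$.

By Fact~\ref{fact:renyi}, $S(\rho_{p_0})\le p_0\ln r$. Lemmas~\ref{lem:inc} and~\ref{lem:exc} then give
\[
\ln(n/2)\le p_0\ln r+\sum_{p_0<p\le P}\frac{8\tau+2}p\le p_0\ln r+(8\tau+2)\ln P .
\]
Part 1 shows that $\ln n=O(K\log^2r)$, so $\ln P=O(\log r+\log K)$. Substituting the value of $p_0$ proves the claim.
\end{proof}

\section{Consequences}\label{sec:apps}

\subsection{Folding of Boolean functions}\label{subsec:folding}

For $\alpha\in\F_2^n$, let $\chi_\alpha(x)=(-1)^{\dotp{\alpha}{x}}$. Let $f\colon\F_2^n\to\R$ have Fourier support $\Lambda$. Its \emph{sparsity} is $|\Lambda|$, and its \emph{Fourier dimension} is the dimension of the span of $\Lambda$. The \emph{folding number} of a direction $\gamma\ne0$ is $|\Lambda\cap(\Lambda+\gamma)|$. Querying the parity $\gamma$ merges half this many pairs of characters.

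Folding underlies one approach to the LRC for XOR functions~\cite{TWXZ13,MS20}. Hatami, Hosseini, Lovett and Ostuni~\cite{HHLO24} refuted two conjectures asserting that Boolean spectra must fold heavily. The following positive statement holds for every Boolean function.

\begin{corollary}\label{cor:fold}
Let $f\colon\F_2^n\to\pmone$ have sparsity $s\ge2$ and Fourier dimension $d$.
\begin{enumerate}
\item If all folding numbers are at most $K$, then $d=O\big(K\log^2(2+s/K)\big)$. In particular, some direction has folding number $\Omega(d/\log^2s)$.
\item If $k\ge2$ and at most $\tau$ directions have folding number greater than $k$, then $d=O\big(k(\tau+\log s)\log^2s\big)$.
\end{enumerate}
In both cases, $d$ non-adaptive parity queries compute $f$.
\end{corollary}

\begin{proof}
The matrix $M(x,y)=f(x+y)$ has rank $s$. Columns $y$ and $y'$ agree exactly when $y+y'$ is orthogonal to $\Lambda$, so there are $2^d$ distinct columns.

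Take $\mu$ uniform and $u(x)=(\chi_\alpha(x))_{\alpha\in\Lambda}$. Then $L(e_\alpha\otimes e_\beta)$ equals $\chi_{\alpha+\beta}$ if $\alpha\ne\beta$, and equals $0$ otherwise. So $LL^{\mathsf T}$ is diagonal in the basis of characters, and its nonzero eigenvalues are the nonzero folding numbers. The largest of these lies between $2$ and $s$. Now apply Theorem~\ref{thm:main}. Querying a basis of the span of $\Lambda$ determines $f$.
\end{proof}

\subsection{Unbiased vectors}

Section~\ref{sec:count} counts sign vectors for any isotropic $u$, whether or not they span $\R^r$. Here is a geometric instance. Two unit vectors in $\R^d$ are \emph{unbiased} if their inner product is $\pm d^{-1/2}$. Orthonormal bases are \emph{mutually unbiased} if any two vectors from different bases are unbiased.

\begin{corollary}
Let $d\ge2$ and $1\le t\le d$, and fix $t$ mutually unbiased bases of $\R^d$. At most $2^{O((d/t)\log^2(2t))}$ unit vectors are unbiased to every vector in these bases.
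\end{corollary}

\begin{proof}
Let $u=\sqrt d\,a$, where $a$ is uniform among the $td$ basis vectors. Then $u$ is isotropic, and the vectors being counted are its sign vectors.

For each basis, the matrices $aa^{\mathsf T}-I/d$ span the space of traceless matrices that are diagonal in that basis. Unbiasedness makes these $t$ spaces mutually orthogonal. If $H_i$ is the projection of $H$ onto the $i$-th space, then
\[
\Var(u^{\mathsf T}Hu)=\frac dt\sum_{i=1}^t\|H_i\|_F^2\le\frac dt\|H\|_F^2 .
\]
Apply the first bound of Section~\ref{sec:count} with $K=2d/t$.
\end{proof}

\subsection{On Extending this to Approximate Rank}

Our proof uses the equations $\dotp{u}{v}^2=1$ exactly. Some use of exactness is unavoidable, as the examples of~\cite{CGS20} show. We quote their result.

\begin{theorem}[\cite{CGS20}]\label{thm:cgs}
Let $m=100n$, and let $V_1,\dots,V_m$ be independent uniformly random subspaces of $\F_2^n$ of dimension $2n/5$. With probability $1-o(1)$, any two of them meet only in $0$, and the indicator function $f$ of their union has $1/10$-error randomized parity decision tree complexity $\Omega(n)$.
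\end{theorem}

\begin{proposition}\label{prop:approx}
For large $n$, every $f$ as in Theorem~\ref{thm:cgs} is within $1/10$ pointwise of a function of sparsity $O(n^3)$ whose folding numbers are all at most $2$.
\end{proposition}

\begin{proof}
We use the standard sampling argument, as in~\cite{CMS20,CGS20}. We have
\[
f=\sum_{i=1}^m\mathbf 1_{V_i}-(m-1)\mathbf 1_{\{0\}},
\qquad
\mathbf 1_V=\E_{\alpha\in V^\perp}\chi_\alpha .
\]
So $f=(2m-1)\,\E[\sigma\chi_\alpha]$ for a random pair $(\sigma,\alpha)\in\pmone\times\F_2^n$ in which no value of $\alpha$ has probability above $2^{-3n/5}$.

Replace this expectation by an average of $t=800m^2n$ independent samples. By Hoeffding's inequality, the error at a given point exceeds $1/10$ with probability at most $2e^{-n}$. So with probability $1-o(1)$, the error is at most $1/10$ at every point.

The probability that two sampled values of $\alpha$ coincide, or that four of them sum to zero, is at most $(t^2+t^4)2^{-3n/5}=o(1)$. Outside this event, distinct unordered pairs in the support have distinct sums. Every folding number is then at most $2$.
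\end{proof}

If such an approximator were exactly Boolean, Corollary~\ref{cor:fold} would give a parity decision tree of depth $O(\log^2n)$. The function it approximates needs $\Omega(n)$ queries even with randomness. So under the same hypothesis on the spectrum, the exact conjecture is true and the approximate one fails exponentially.

\section{Conclusion and open problems}\label{sec:conclusion}

A sign matrix of low rank with many distinct columns must have quadratic forms of large variance, under every spanning distribution on its rows. This rules out counterexamples to the LRC that resemble the sampled approximators used against the LARC. Several questions remain.

\begin{enumerate}
\item \textbf{(Many heavy forms).} Can the quadratic forms of large variance be used to reduce the rank with little communication? Theorem~\ref{thm:main} handles matrices with few such forms, so the remaining difficulty in the LRC lies here.

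\item \textbf{(Hypercontractive spaces).} Suppose only that $\E\dotp{u}{w}^4\le K\|w\|^4$ for all $w$. This tests the variance on matrices of rank one only, and it covers low-degree polynomials on the cube. Is the number of sign vectors still at most $2^{(K\log r)^{O(1)}}$?

\item \textbf{(The logarithmic factor).} For constant $K$, can there be superpolynomially many sign vectors?

\item \textbf{(Independent inputs).} The hard distributions behind Proposition~\ref{prop:approx} are concentrated on a tiny set of inputs. Does the LARC hold for approximators with small $\kappa_1$ when the two players' inputs are independent?
\end{enumerate}

\appendix

\section{The Sum of the Entropy Increments}

\begin{lemma}\label{lem:sum}
For $r\ge1$ and $K\ge2$,
\[
\sum_{p\ge1}\ln\left(1+\frac{4r}{K\big((1+4/K)^p-1\big)}\right)=O\big(K\log^2(2+r/K)\big).
\]
\end{lemma}

\begin{proof}
Put $q=r/K$ and $\ell=\ln(1+8q)$.

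For $p\le K$, use $(1+4/K)^p-1\ge4p/K$. The $p$-th term is at most
\[
\ln(1+r/p)\le\ln(1+q)+\ln(K/p).
\]
These terms sum to at most $K\ell+K$.

For $p>K$, use $\ln(1+4/K)\ge4/(K+4)\ge1/K$. This gives $(1+4/K)^p-1\ge e^{p/K}/2$. These terms therefore sum to at most
\[
K\int_0^\infty\ln\big(1+8qe^{-x}\big)\,dx\le K(\ell^2+1).
\]
For the last inequality, bound the integrand by $\ell$ when $x\le\ell$, and by $8qe^{-x}$ when $x>\ell$.
\end{proof}

\section{The Dependence on $K$}

\begin{proposition}\label{prop:tight}
For all integers $2\le K\le r$, there is a sign matrix of rank $r$ with at least $2^K$ distinct columns and a spanning distribution for which $\kappa_1\le K$.
\end{proposition}

\begin{proof}
Index the rows by $(b,x)\in[K]\times\pmone^{r-K}$, with the uniform distribution. The columns are the $2^K$ sign functions of $b$ together with the coordinates of $x$. The rank is $r$, and we can take $u(b,x)=(\sqrt K\,e_b,\,x)$.

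It suffices to consider a symmetric matrix $H$. Let $A$ and $Z$ be its diagonal blocks, and let $C$ be its off-diagonal block, with rows $C_b$. Then
\[
u^{\mathsf T}Hu=KA_{bb}+2\sqrt K\dotp{C_b}{x}+x^{\mathsf T}Zx .
\]
The three terms are uncorrelated. Their variances are at most $K\|A\|_F^2$, $4\|C\|_F^2$ and $2\|Z\|_F^2$ respectively. Since
\[
\|H\|_F^2=\|A\|_F^2+2\|C\|_F^2+\|Z\|_F^2 ,
\]
we conclude that $\Var(u^{\mathsf T}Hu)\le K\|H\|_F^2$.
\end{proof}

\end{document}
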